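\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Short curves on embedded minimal surfaces]{Short curves on embedded minimal surfaces\\ by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matthiesen and Siffert used Colding--Minicozzi lamination theory to prove that, in a closed three-manifold of positive Ricci curvature, every homology systole of an embedded minimal surface tends to zero as the genus tends to infinity. We give an elementary proof, which compares intrinsic and ambient distance by the maximum principle. It also shows that each homology systole is $O((\log|\chi|)^{-1/2})$.
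\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected Riemannian three-manifold of positive Ricci curvature, and $\Sigma\subset M$ is a closed embedded minimal surface, orientable or not. It is connected by Frankel's theorem \cite{Fr}. Homology has $\mathbb Z/2$ coefficients, and we put $b(\Sigma)=\dim H_1(\Sigma)=2-\chi(\Sigma)$. The \emph{$k$-th homology systole} $\sys^h_k(\Sigma)$ is the infimum of the numbers $\ell$ such that $\Sigma$ contains $k$ homologically independent loops of length at most $\ell$.

\begin{theorem}\label{main}
For every $k\ge1$ there is $C=C(M,k)>1$ such that every closed embedded minimal surface $\Sigma\subset M$ with $b(\Sigma)\ge C$ satisfies
\[
\sys^h_k(\Sigma)\le \frac{C}{\sqrt{\log b(\Sigma)}}.
\]
In particular, $\sys^h_k(\Sigma_j)\to0$ for every sequence of such surfaces with $\chi(\Sigma_j)\to-\infty$.
\end{theorem}

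\subsection*{Previous results}
The last assertion is the main theorem of Matthiesen and Siffert \cite{MS}. Their proof, the only one we know of, is by contradiction and gives no rate. It uses the lamination theory and chord-arc bounds of Colding and Minicozzi \cite{CM5,CMcy}, Plateau problems in the complement of $\Sigma$, and curvature estimates and removable singularity results for stable surfaces. It also uses the systolic inequality of Balacheff, Parlier and Sabourau \cite{BPS}, which extends one of Gromov. That inequality, combined with the linear area bound of Choi and Wang \cite{CW}, gives only $\sys_k^h(\Sigma)=O(\log b(\Sigma))$.

\subsection*{What is new}
Both the proof and the rate are new. We use none of the machinery above, and we take no limits of surfaces. Apart from textbook geometry and Frankel's theorem, the only input is the Choi--Wang eigenvalue bound \eqref{CW}, a short consequence of Reilly's formula. We do not claim that the rate is sharp.

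The idea is to compare two functions on $\Sigma\times\Sigma$: the ambient distance $d$ and the intrinsic distance $L$. Frankel's computation makes $d$ a supersolution of a degenerate elliptic equation (Lemma \ref{ambient}). Our main observation (Lemma \ref{intrinsic}) concerns pairs with $d\ll L$. The geodesic of $\Sigma$ joining such a pair must turn in $M$ by almost $\pi$. By the Gauss equation, this turning produces exactly enough negative curvature to make $\log L$ almost subharmonic. A logarithmic cutoff of $L$ is therefore a lower barrier for $d$ wherever the injectivity radius of $\Sigma$ is not small. So the sheets of $\Sigma$ stay apart, and a packing argument bounds the topology.

Comparing intrinsic and ambient distance by the maximum principle is Huisken's idea for curve shortening flow \cite{Hu}. For other two-point arguments and distance inequalities on minimal surfaces, see \cite{Br,Ne,CMd}. Cutting off logarithmically around finitely many pinching points also occurs in \cite{MS}, and the claim in Lemma \ref{thin} is in the spirit of Ros's two-piece property \cite{Ros}.

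\section{Preliminaries}

Fix $k$. Scale the metric $g$ so that $\Ric\ge3$, and choose $\Lambda$ with $|\sec_M|\le\Lambda$. We write $B(p,s)$ and $B^\Sigma(p,s)$ for open ambient and intrinsic balls, $|\Omega|$ for the area of $\Omega\subset\Sigma$, and $\inj(x)$ for the injectivity radius of $\Sigma$ at $x$. The operators $\nabla$ and $\Delta$ are intrinsic. Since $\Sigma$ is minimal, its Gauss curvature satisfies
\begin{equation}\label{gauss}
K\le\Lambda-|\II(T,T)|^2\qquad\text{for every unit tangent vector }T.
\end{equation}

Choi and Wang \cite{CW} proved that a closed orientable embedded minimal hypersurface in a closed orientable manifold with $\Ric\ge a>0$ has first nonzero eigenvalue at least $a/2$. This applies to the preimage of $\Sigma$ in the universal cover of $M$: the cover is closed by Myers's theorem, and the preimage is connected and two-sided. Eigenfunctions lift, so in all cases
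\begin{equation}\label{CW}
\lambda_1(\Sigma)\ge 3/2 .
\end{equation}

\subsection*{Distance from a point}
Let $r_0\le 1/2$ be a small constant depending only on $M$, less than $\pi/(2\sqrt\Lambda)$ and less than the convexity radius of $M$. For $r=r_p=d(p,\cdot)$, Hessian comparison gives $\operatorname{Hess}_M r\ge(1/r-1)(g-dr^2)$ when $0<r\le r_0$. Taking the trace over $T\Sigma$ gives $\Delta r\ge(1/r-1)(2-|\nabla r|^2)$. Thus, where $0<r\le r_0$,
\begin{equation}\label{dist}
|\nabla r|\le1,\qquad \Delta r\ge \frac1r-1,\qquad \Delta r^2\ge4(1-r)\ge2 .
\end{equation}
Let $V(s)$ be either $|\Sigma\cap B(p,s)|$ or $|B^\Sigma(p,s)|$, where $p\in\Sigma$. Both sets are sublevel sets of a $1$-Lipschitz function, and $r\le s$ on them. So the divergence theorem and the coarea formula give $4(1-s)V\le2sV'$ for almost every $s\le r_0$. This is the usual monotonicity formula: $e^{2s}V(s)/s^2$ is nondecreasing. It follows that
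\begin{equation}\label{area}
|B^\Sigma(p,s)|\ge s^2,\qquad |\Sigma\cap B(p,s)|\le3(s/r_0)^2|\Sigma|\qquad(0<s\le r_0).
\end{equation}

\subsection*{A two-point Laplacian}
A \emph{frame} at $(x,y)\in\Sigma\times\Sigma$ consists of orthonormal bases $e_1,e_2$ of $T_x\Sigma$ and $\bar e_1,\bar e_2$ of $T_y\Sigma$. Given a frame and a function $u$ that is smooth near $(x,y)$, put $\xi_i=(e_i,\bar e_i)$ and
\[
|Du|^2=\sum_{i=1}^2\langle\nabla u,\xi_i\rangle^2,\qquad \Box u=\sum_{i=1}^2\nabla^2u(\xi_i,\xi_i),
\]
using the product metric. If $u$ depends only on $x$, these are $|\nabla u|^2$ and $\Delta u$.

\subsection*{A logarithmic cutoff}
Define the increasing function
\[
\tau(s)=\tfrac s2\,e^{-10(k+1)/s^2}.
\]

\begin{lemma}\label{cutoff}
For $0<s\le r_0$ there is a smooth function $\phi_s:(0,\infty)\to(-\infty,1]$, tending to $\phi_s(0):=-\infty$ at $0$, such that
\[
\phi_s=1\text{ on }[s,\infty),\qquad \phi_s\le-k\text{ on }(0,\tau(s)],\qquad 0\le\phi_s'(t)\le1/t .
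\]
Moreover, if a smooth function $\rho>0$ satisfies
\begin{equation}\label{radial}
|D\rho|\le1,\qquad \Box\rho\ge\frac1\rho-1
\end{equation}
at some point and frame, then $\Box\phi_s(\rho)\ge-\phi_s(\rho)$ there. In particular,
\begin{equation}\label{sub}
\Delta\phi_s(r_p)\ge-\phi_s(r_p)\qquad\text{on }\Sigma\setminus\{p\}.
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth function $\zeta$ with $\zeta=1$ on $[0,s/2]$, $\zeta=0$ on $[s,\infty)$ and $-3/s\le\zeta'\le0$. Define $h$ by $h'=(1/t+2)\zeta$ and $h(s)=0$. Then $h$ is concave and nondecreasing, and
\[
h''+(1/t-1)h'+h=(1/t-2)\zeta+(1/t+2)\zeta'+h .
\]
We have $h\ge-\log(s/t)-1$ on $(0,s]$. So the right side is at least $-3$ on $(0,s/2]$ and at least $-9/s^2-2$ on $[s/2,s]$, and it vanishes beyond $s$. In all cases it is at least $-10/s^2$.

Put $\phi_s=1+s^2h/10$. The first three properties are immediate, since $h\le-\log(s/(2t))$ on $(0,s/2]$. Under \eqref{radial},
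\[
\Box\phi_s(\rho)=\phi_s''|D\rho|^2+\phi_s'\,\Box\rho\ge\phi_s''+(1/\rho-1)\phi_s'\ge-\phi_s(\rho).
\]
Finally, \eqref{sub} follows from \eqref{dist} where $r_p\le s$, and is trivial elsewhere.
\end{proof}

\section{Two second variation inequalities}

The first inequality is Frankel's, with an error term for a geodesic that does not meet $\Sigma$ orthogonally.

\begin{lemma}\label{ambient}
Let $x\ne y$ be points of $\Sigma$. Suppose $u$ is smooth and $u\le d$ near $(x,y)$, with equality at $(x,y)$. Put $\theta=|\nabla u|(x,y)$. Then, for some frame at $(x,y)$,
\[
\Box u\le-3u+4\Lambda\theta^2u+8\theta^4/u .
\]
\end{lemma}

\begin{proof}
Write $d=d(x,y)$, and let $\sigma:[0,d]\to M$ be a unit speed minimizing geodesic from $x$ to $y$. Identify the tangent spaces of $M$ along $\sigma$ by parallel transport. Put $v=\sigma'$, and let $\perp$ denote projection to the plane $v^\perp$. On this plane the curvature form $Q_t(W)=\langle \mathrm{Rm}_{\sigma(t)}(W,v)v,W\rangle$ has norm at most $\Lambda$ and trace at least $3$.

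Given $\xi=(e,\bar e)\in T_x\Sigma\times T_y\Sigma$, vary $\sigma$ with variation field $W(t)=(1-t/d)e+(t/d)\bar e$, so that the endpoints follow geodesics of $\Sigma$. The length of the varied curve is at least the value of $u$ at its endpoints, with equality initially. The first and second variation formulas therefore give
\begin{align}
\langle\nabla u,\xi\rangle&=\langle\bar e-e,v\rangle,\label{first}\\
\nabla^2u(\xi,\xi)&\le\frac{|\bar e^\perp-e^\perp|^2}{d}-\int_0^dQ_t(W^\perp)\,dt+\langle\II(\bar e,\bar e)-\II(e,e),v\rangle.\label{second}
\end{align}

By \eqref{first}, the angle $\beta\in[0,\pi/2]$ between $v^\perp$ and $T_x\Sigma$ satisfies $\sin\beta\le\theta$. Fix an orthonormal basis $E_1,E_2$ of $v^\perp$. Rotation through $\beta$ about a common line of the two planes carries it to an orthonormal basis $e_1,e_2$ of $T_x\Sigma$ with
\[
|e_i^\perp-E_i|\le1-\cos\beta\le\sin^2\beta\le\theta^2 .
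\]
Choose $\bar e_1,\bar e_2$ in the same way. The corresponding fields satisfy $|W_i^\perp|\le1$ and $|W_i^\perp-E_i|\le\theta^2$. Hence $\sum_iQ_t(W_i^\perp)\ge3-4\Lambda\theta^2$, and also $|\bar e_i^\perp-e_i^\perp|\le2\theta^2$. Now sum \eqref{second} over $i$. The terms containing $\II$ sum to zero by minimality, and $d=u(x,y)$.
\end{proof}

The second inequality says that, for two points that are much closer in $M$ than in $\Sigma$, half the intrinsic distance behaves like the distance from a point. The model is a pair of points on adjacent sheets of a helicoid, where $L/2$ is nearly the distance to the axis.

\begin{lemma}\label{intrinsic}
Suppose $0<L(x,y)<\min\{r_0,\inj(x)\}$ and $d(x,y)\le L(x,y)^2$. Then $\rho=L/2$ satisfies \eqref{radial} at $(x,y)$ for every frame.
\end{lemma}

\begin{proof}
Here $C$ depends only on $M$. Since $y$ is not in the cut locus of $x$, the function $L$ is smooth near $(x,y)$. Let $\gamma:[0,L]\to\Sigma$ be the minimizing geodesic from $x$ to $y$, with unit tangent $T$ and unit normal $\eta$ in $\Sigma$. Its curvature in $M$ is $\kappa=|\II(T,T)|$. Put
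\[
\vartheta(t)=\min\Big\{\pi,\int_0^t\kappa\Big\},\qquad\alpha=\vartheta(L).
\]

We first show that $\gamma$ turns by almost $\pi$:
\begin{equation}\label{turn}
0\le\cos(\alpha/2)\le CL .
\end{equation}
We may assume $\alpha<\pi$. Choose $t_0$ with $\vartheta(t_0)=\alpha/2$, and let $P$ be the $M$-parallel field along $\gamma$ with $P(t_0)=T(t_0)$. The angle between $T$ and $P$ is everywhere at most $\alpha/2$. Let $F$ be the normal coordinate of $M$ centered at $\gamma(t_0)$ in the direction $T(t_0)$. Its ambient gradient and Hessian are bounded by $C$, so $|\nabla^MF-P|\le CL$ along $\gamma$. Hence
\[
L\cos(\alpha/2)-CL^2\le\int_0^L\langle\nabla^MF,T\rangle\,dt=F(y)-F(x)\le Cd(x,y)\le CL^2,
\]
which proves \eqref{turn}.

Now fix a frame. The first variation formula gives
\[
|DL|^2=\sum_i\big(\langle\bar e_i,T(L)\rangle-\langle e_i,T(0)\rangle\big)^2\le4 .
\]
Let $f_i\eta$ be the normal part of the Jacobi field of $\Sigma$ along $\gamma$ with end values $e_i$ and $\bar e_i$. Put $f=(f_1,f_2)$. Then $|f(0)|=|f(L)|=1$, because both bases are orthonormal. The second variation formula in $\Sigma$ and \eqref{gauss} give
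\[
\Box L=\int_0^L\big(|f'|^2-K|f|^2\big)\ge\int_0^L\big(|f'|^2+\kappa^2|f|^2-\Lambda|f|^2\big).
\]
Consider the Lipschitz plane curve $z=|f|e^{\mathrm i\vartheta}$. It runs from $1$ to $e^{\mathrm i\alpha}$, and $|z'|^2\le|f'|^2+\kappa^2|f|^2$ almost everywhere. By Cauchy--Schwarz and \eqref{turn},
\[
\mathcal E:=\int_0^L|z'|^2\ge\frac{|e^{\mathrm i\alpha}-1|^2}{L}=\frac{4\sin^2(\alpha/2)}{L}\ge\frac4L-CL .
\]
Also $|f|^2=|z|^2\le2+2L\mathcal E$. Therefore, if $r_0$ is small enough,
\[
\Box L\ge(1-2\Lambda L^2)\mathcal E-2\Lambda L\ge\frac4L-CL\ge\frac4L-2 .
\]
Dividing by $2$ gives \eqref{radial}.
\end{proof}

\section{Points of small injectivity radius}

\begin{lemma}\label{thin}
Let $0<R\le r_0$ and $0<20\ell\le\tau(R)$. Suppose $p_1,\dots,p_k\in\Sigma$ satisfy $\inj(p_i)\le3\ell$ and $d(p_i,p_j)\ge2R$ for $i\ne j$. Then $\sys_k^h(\Sigma)\le20\ell$.
\end{lemma}

\begin{proof}
The balls $B(p_i,R)$ are disjoint. We begin with a consequence of \eqref{CW}.

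\smallskip
\emph{Claim. Let $\emptyset\ne I\subset\{1,\dots,k\}$, and let $c_i\subset\Sigma\cap B(p_i,20\ell)$, $i\in I$, be piecewise smooth simple loops with $\sum_{i\in I}[c_i]=0$. Then each $c_i$ bounds a compact subsurface of $\Sigma$ contained in $B(p_i,R)$.}

\smallskip
The loops divide $\Sigma$ into two compact subsurfaces $\Sigma^+$ and $\Sigma^-$, possibly disconnected, each with boundary $\bigcup_{i\in I}c_i$. The function $\psi=\sum_{i=1}^k\phi_R(r_{p_i})$ is negative on the balls $B(p_i,20\ell)$ and equals $k$ outside $\bigcup_iB(p_i,R)$. Let $\psi^\pm$ equal $\max\{\psi,0\}$ on $\Sigma^\pm$ and $0$ elsewhere. These functions are Lipschitz, and \eqref{sub} gives
\[
\int_\Sigma|\nabla\psi^\pm|^2=-\int_\Sigma\psi^\pm\Delta\psi\le\int_\Sigma(\psi^\pm)^2 .
\]
Their supports are disjoint. If neither vanished identically, a linear combination with mean zero would show $\lambda_1(\Sigma)\le1$, contrary to \eqref{CW}. So one of $\Sigma^\pm$ lies in $\bigcup_iB(p_i,R)$. Its part in $B(p_i,R)$ has boundary $c_i$, which proves the claim.

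\smallskip
It now suffices to find, for each $p=p_i$, a homologically nontrivial simple loop of length at most $20\ell$ in $B(p,20\ell)$. Indeed, the claim shows that $k$ such loops are independent.

Since $K\le\Lambda$ and $3\ell<\pi/\sqrt\Lambda$, a nearest cut point of $p$ is not conjugate to $p$ along any minimizing geodesic. By Klingenberg's lemma \cite[Ch.~13, Prop.~2.12]{dC}, two minimizing geodesics to that point form a geodesic loop $c$ based at $p$. This loop is simple and has length $2\inj(p)\le6\ell$. If $[c]\ne0$, we are done.

Otherwise, by the claim, $c$ bounds a compact subsurface $\Omega\subset B(p,R)$. It is connected because $\Sigma$ and $c$ are. By \eqref{dist},
\[
2|\Omega|\le\int_\Omega\Delta r_p^2\le\int_c2r_p\le36\ell^2 .
\]
So by \eqref{area}, $\Omega$ contains no intrinsic ball of radius $5\ell$, and hence $\Omega\subset B^\Sigma(p,8\ell)$. Since $c$ is geodesic with at most one corner, Gauss--Bonnet gives
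\[
2\pi\chi(\Omega)\le18\Lambda\ell^2+\pi<2\pi .
\]
Thus $\Omega$ is not a disk. Having only one boundary circle, it contains a handle or a M\"obius band. It therefore contains a piecewise geodesic loop that is nonzero in $H_1(\Sigma)$.

Cut this loop into arcs of length at most $\ell$, and join the division points to $p$ by shortest paths in $\Sigma$. This writes its class as a sum of loops based at $p$ of length at most $17\ell$, and one of these is nonzero. The image of that loop is a finite graph, whose homology is spanned by simple cycles. One of those cycles is the required loop.
\end{proof}

\section{Proof of Theorem \ref{main}}

From now on $C$ denotes constants depending only on $M$ and $k$. Put
\[
r_1=\frac{r_0}{5k},\qquad R=\frac{\tau(r_1)}2,\qquad \ell_0=\frac{\tau(R)}{20}.
\]
We will find $C_0=C_0(M,k)$ such that, for $0<\ell\le\ell_0$,
\begin{equation}\label{goal}
\sys^h_k(\Sigma)>20\ell\quad\Longrightarrow\quad b(\Sigma)\le e^{C_0/\ell^2}.
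\end{equation}
The theorem follows by taking $\ell^2=2C_0/\log b(\Sigma)$, which is admissible when $b(\Sigma)$ is large.

Assume $\sys_k^h(\Sigma)>20\ell$. Let $S$ be a maximal subset of $\{x\in\Sigma:\inj(x)\le3\ell\}$ whose points have mutual ambient distances at least $2R$. By Lemma \ref{thin}, $S$ has at most $k-1$ points. By maximality,
\begin{equation}\label{thick}
d(x,S)\ge\tau(r_1)\quad\Longrightarrow\quad\inj(x)>3\ell .
\end{equation}
Here $d(x,\emptyset)=\infty$.

\subsection*{Step 1: the sheets stay apart}
We show that, for $x,y\in\Sigma$,
\begin{equation}\label{apart}
d(x,S)\ge r_1\ \text{ and }\ L(x,y)\ge\ell\quad\Longrightarrow\quad d(x,y)\ge e^{-C/\ell^2}.
\end{equation}
Put $t_*=\tau(\ell/2)\le\tau(r_1)$, and define a continuous function $w:\Sigma\times\Sigma\to[-\infty,k]$ by
\[
w(x,y)=\phi_{\ell/2}\big(L(x,y)/2\big)+\sum_{p\in S}\phi_{r_1}\big(r_p(x)\big).
\]
Every pair satisfying the hypotheses of \eqref{apart} has $w\ge1$, and we may assume that there is such a pair.

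The function $w$ has at most $k$ terms, each at most $1$. So on the compact set $\{w\ge0\}$ every term exceeds $-k$, which forces $L>2t_*$ and $d(x,S)>\tau(r_1)$. The first term is constant where $L\ge\ell$. Hence \eqref{thick} shows that $w$ is smooth near $\{w\ge0\}$, and $|\nabla w|\le k/t_*$ on this set.

Because $\Sigma$ is embedded, $d>0$ on $\{w\ge0\}$. So $w^2/d$ attains a positive maximum $1/\delta$ on this set, at a point $(x,y)$ where $w>0$. It suffices to show that $\delta\ge t_*^2/C$, since $d\ge\delta$ wherever $w\ge1$.

We may assume $\delta\le t_*^2/k^2$. The function $u=\delta w^2$ satisfies $u\le d$ near $(x,y)$, and at $(x,y)$ we have $d=u\le t_*^2\le L^2$. If $L(x,y)\le\ell$, Lemmas \ref{intrinsic} and \ref{cutoff} apply to the first term of $w$. If $L(x,y)>\ell$, that term equals $1$ nearby. In both cases, together with \eqref{sub}, we get $\Box w\ge-w$ at $(x,y)$ for every frame. Hence
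\[
\Box u=2\delta\big(w\,\Box w+|Dw|^2\big)\ge-2u .
\]
Compare this with Lemma \ref{ambient} and divide by $u$. With $q=|\nabla u|^2/u$, and since $u\le\diam M$, the result is
\[
1\le4\Lambda\diam(M)\,q+8q^2 .
\]
So $q\ge1/C$. On the other hand, $q=4\delta|\nabla w|^2\le4k^2\delta/t_*^2$. Thus $\delta\ge t_*^2/C$, proving \eqref{apart}.

\subsection*{Step 2: the area is bounded}
Let $X=\{x\in\Sigma:d(x,S)\ge r_1\}$. By \eqref{apart} and volume packing in $M$, a subset of $X$ with mutual intrinsic distances at least $\ell$ has at most $N=e^{C/\ell^2}$ points. Taking maximal such subsets, we find that
\begin{equation}\label{cover}
\text{every $Y\subset X$ is covered by at most $N$ intrinsic $\ell$-balls centered in $Y$.}
\end{equation}

Let $x\in\Sigma$ satisfy $d(x,S)\ge2r_1$. By \eqref{thick}, the metric on $B^\Sigma(x,3\ell)$ has the polar form $dt^2+J(t,\omega)^2d\omega^2$. Since $K\le\Lambda$ and $3\ell<\pi/(2\sqrt\Lambda)$, Sturm comparison shows that $J$ increases with $t$. So radial projection from the annulus $\{\ell<t<3\ell\}$ to the circle $\{t=\ell\}$ does not increase the length of curves.

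The circle $\{t=2\ell\}$ lies in $X$, because $2\ell\le r_1$. Cover it as in \eqref{cover}. Each of the balls lies in the annulus, so it projects into an arc of length at most $2\ell$. These arcs cover $\{t=\ell\}$, which therefore has length at most $2N\ell$. The smaller concentric circles are shorter, so $|B^\Sigma(x,\ell)|\le2N\ell^2$.

By \eqref{cover} again, the set $\{x\in\Sigma:d(x,S)\ge2r_1\}$ has area at most $2N^2\ell^2$. By \eqref{area}, its complement has area at most $3k(2r_1/r_0)^2|\Sigma|\le|\Sigma|/2$. Thus
\[
|\Sigma|\le4N^2\ell^2 .
\]

\subsection*{Step 3: the topology is bounded}
Choose a maximal set $Z\subset\Sigma$ with mutual intrinsic distances at least $2\ell$. The balls $B^\Sigma(z,\ell)$, $z\in Z$, are disjoint, so $\#Z\le4N^2$ by \eqref{area}. Form an abstract graph $G$ with vertex set $Z$ by joining two vertices when their intrinsic distance is at most $6\ell$. Map $G$ to $\Sigma$ by sending edges to shortest paths.

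Given a piecewise smooth loop in $\Sigma$, cut it into arcs of length at most $2\ell$. Join each division point to $Z$ by a path of length less than $2\ell$. Consecutive vertices obtained in this way are equal or adjacent in $G$. So the loop is homologous to the image of a cycle of $G$ plus a sum of loops of length at most $12\ell$. Since $\sys_k^h(\Sigma)>20\ell$, all loops of length at most $12\ell$ together span a subspace of $H_1(\Sigma)$ of dimension at most $k-1$. Therefore
\[
b(\Sigma)\le k-1+\dim H_1(G)\le k-1+(4N^2)^2\le e^{C_0/\ell^2}
\]
for a suitable $C_0(M,k)$. This proves \eqref{goal} and Theorem \ref{main}.\qed

\end{document}
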